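\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introA}{Theorem \ref{thm:extend}}
\newtheorem*{introB}{Theorem \ref{thm:nonextend}}

\newcommand{\product}{\Delta_{m-1}\times\Delta_{n-1}}
\newcommand{\skel}[1]{\Delta_{m-1}^{(#1)}\times\Delta_{n-1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Extending partial triangulations by attaching leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ceballos, Padrol and Sarmiento proved that, for $m\geq k>n$, a triangulation of $\skel{k-1}$ has exactly one extension to $\product$, and that existence can fail for $k=n$. Their argument rests on the characterization of triangulations by matching ensembles. We give a direct proof, in which the maximal simplices of the extension are obtained by attaching leaves to trees. It needs only the standard description of the simplices, circuits and volume of a product of two simplices. The optimality of the bound is read off from a graph with three cycles.
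\end{abstract}

\section{Introduction}

Let $\Delta_{m-1}$ denote the convex hull of the unit vectors of $\mathbb{R}^m$. This note concerns triangulations, always without new vertices, of the polytope
\[
\product=\operatorname{conv}\{(\bfe_i,\bfe_j): i\in[m],\ j\in[n]\}.
\]
They encode fine mixed subdivisions of a dilated simplex~\cite{Santos05} and generic tropical oriented matroids~\cite{AD,Yao}; see \cite[Section~6.2]{DRS} for an introduction.

For a nonempty set $S\subseteq[m]$, write $P_S$ for the face $\operatorname{conv}\{\bfe_i:i\in S\}\times\Delta_{n-1}$. The faces $P_S$ with $|S|\leq k$, together with their own faces, form the complex $\skel{k-1}$. An \emph{extension} of a triangulation $\cT$ of this complex is a triangulation of $\product$ that restricts to $\cT$.

The existence of extensions was studied for $k=2$ by Ardila and Ceballos~\cite{AC} and by Santos~\cite{Santos13}; for recent work on a related boundary problem, see~\cite{Oh}. Ceballos, Padrol and Sarmiento found the exact value of $k$ from which extensions always exist \cite[Theorems~3.2 and~4.5, Corollary~4.6]{CPS}. We give new proofs of both parts of their result.

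\begin{introA}
\emph{If $m\geq k>n\geq1$, then each triangulation of $\skel{k-1}$ has exactly one extension to $\product$.}
\end{introA}

\begin{introB}
\emph{If $m>n\geq2$, then some triangulation of $\skel{n-1}$ has no extension.}
\end{introB}

In~\cite{CPS}, the first theorem is deduced from the result of Oh and Yoo~\cite{OY} that every \emph{matching ensemble} comes from a triangulation. The deduction is brief, but the construction of the triangulation is then left to that result. Oh and Yoo obtain it through tropical oriented matroids and a double induction, and a corrected proof was later given by Yao~\cite{Yao}. The second theorem is proved in~\cite{CPS} by constructing the extended Dyck path triangulation and flipping one of its circuits. We use none of these tools, nor any other axiom system for triangulations, such as the trianguloids of~\cite{GNP}.

The idea is as follows. A maximal simplex of $\product$ is a spanning tree of the complete bipartite graph with $m$ \emph{rows} and $n$ \emph{columns}. All but at most $n-1$ of its rows are leaves, and $\cT$ dictates where each leaf is attached. So there is only one candidate for the extension. To verify it, we show that a forest belongs to a triangulation as soon as it has two leaf rows in the same component such that deleting either one gives a simplex of the triangulation. The hypothesis $k>n$ enters just once: a forest with more rows than columns, none of the rows isolated, has two leaf rows in the same component.

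Several ingredients have precedents. Recognizing a triangulation as a large enough family of pairwise compatible trees goes back to Postnikov~\cite[Section~12]{Pos}. Oh and Yoo use that criterion too, and they also assemble trees from their restrictions to facets \cite[Section~5]{OY}. Other conditions under which the union of two simplices is a simplex appear in \cite[Section~3]{OY}. Our non-extendable example borrows from~\cite{CPS} the idea of reversing one circuit of maximal size in a regular triangulation. What we contribute is Lemma~\ref{lem:twoleaves}, the induction in Proposition~\ref{prop:restrict}, and the simpler example.

Section~\ref{sec:prelim} collects the standard facts that we need. Theorem~\ref{thm:extend} is proved in Section~\ref{sec:extend}, and Theorem~\ref{thm:nonextend} in Section~\ref{sec:nonextend}.

\section{Preliminaries}\label{sec:prelim}

For $n=1$ the product is a simplex and Theorem~\ref{thm:extend} is trivial, so we assume $n\geq2$ throughout.

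\subsection*{Bipartite graph representation}

Consider the complete bipartite graph with rows $1,\dots,m$ and columns $\ol1,\dots,\ol n$. We identify the vertex $(\bfe_i,\bfe_j)$ with the edge $(i,\ol j)$, and a simplex with its set of vertices, hence with a subgraph. We write $G+e$ and $G-e$ for adding and deleting an edge, and $G|_S$ for the set of edges of $G$ whose row lies in $S$. An \emph{$S$-tree} is a tree whose nodes are the rows in $S$ and all $n$ columns. Colouring the edges of a cycle alternately splits it into two \emph{halves}. The two halves cover the same nodes, so they have the same barycenter.

\begin{lemma}[{see \cite[Section~6.2]{DRS}, \cite[Lemmas~12.5 and~12.6]{Pos}}]\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(a)] The simplices are the forests, and the full-dimensional simplices of $P_S$ are the $S$-trees.
\item[(b)] Two forests intersect \emph{properly}, that is, in a common face, if and only if no cycle has one half in the first forest and the other half in the second.
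\item[(c)] A family of $S$-trees that pairwise intersect properly triangulates $P_S$ if and only if it has $\binom{|S|+n-2}{n-1}$ members.
\end{enumerate}
\end{lemma}

Parts (a) and (b) express that the circuits of the product are the cycles, signed by their halves. Part (c) compares volumes: each $S$-tree has normalized volume $1$, and $P_S$ has normalized volume $\binom{|S|+n-2}{n-1}$.

\subsection*{Cores}

A \emph{core} is an $I$-tree, for some $I$, in which no row is a leaf. It has $|I|+n-1$ edges, and at least two at each row, so
\[
|I|\leq n-1 .
\]
Deleting all leaf rows from an $S$-tree produces a core.

\section{Extendable partial triangulations}\label{sec:extend}

Let $m\geq k\geq n$, and let $\cT$ be a triangulation of $\skel{k-1}$. Take a core $s\in\cT$ with row set $I$, and a row $y\notin I$. Since $|I|+1\leq k$, the face $P_{I\cup\{y\}}$ is triangulated by $\cT$. The simplex $s$ is full-dimensional in its facet $P_I$, so it lies in exactly one maximal simplex of $P_{I\cup\{y\}}$. In other words, there is exactly one edge $e_y$ at $y$ with $s+e_y\in\cT$. Attaching all these leaves at once gives the $[m]$-tree
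\[
\hat s:=s\cup\{e_y: y\notin I\}.
\]
Different cores give different trees, since $s$ is recovered by deleting the leaf rows. We begin with uniqueness.

\begin{lemma}\label{lem:unique}
Let $\cU$ be a triangulation of a face $P_S$ that has the same simplices with at most $n$ rows as $\cT$ has in $P_S$. Then the maximal simplices of $\cU$ are the trees $\hat s|_S$, one for each core $s\in\cT$ whose rows lie in $S$. In particular, $\cT$ has at most one extension.
\end{lemma}

\begin{proof}
Let $t$ be a maximal simplex of $\cU$, and let $s$ be the core obtained by deleting its leaf rows. For each deleted edge $e$, the faces $s$ and $s+e$ of $t$ have at most $n$ rows, so they belong to $\cT$. Hence $t=\hat s|_S$.

Conversely, a core $s\in\cT$ with rows in $S$ lies in some maximal simplex $t$ of $\cU$. Since $s$ already connects all columns, the remaining rows of $t$ are leaves. Thus deleting the leaf rows of $t$ gives $s$, and $t=\hat s|_S$.
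\end{proof}

The key to existence is the following property of triangulations.

\begin{lemma}[Two leaves]\label{lem:twoleaves}
Let $\cU$ be a triangulation of $P_S$, and let $G$ be a forest with rows in $S$. Suppose that two distinct rows $x$ and $y$ are leaves in the same component of $G$, and let $e$ and $f$ be their respective edges. If $G-e\in\cU$ and $G-f\in\cU$, then $G\in\cU$.
\end{lemma}

\begin{proof}
The simplices of $\cU$ that contain $G-f$ cover a neighbourhood in $P_S$ of the barycenter of $G-f$. So one of them, say $K$, meets the relative interior of $G$. If $K$ and $G$ intersect properly, then $G$ is a face of $K$ and we are done.

Otherwise there is a cycle $C$ with halves $C^+\subseteq G$ and $C^-\subseteq K$. Both $G-e$ and $G-f$ intersect $K$ properly, so neither contains $C^+$. Therefore
\[
e,f\in C^+ .
\]
Write $f=(y,\ol j)$, and let $Q$ be the path in $G$ from $y$ to $x$, which starts with $f$ and ends with $e$. Since $G-f\subseteq K$, both $Q-f$ and $C-f$ are paths in the forest $K$. The first joins $\ol j$ to $x$, and the second passes through these two nodes, so the first is contained in the second. Hence $Q$ is an arc of $C$. But $Q$ joins two rows, so it has an even number of edges, and its end edges $f$ and $e$ lie in different halves of $C$. This is a contradiction.
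\end{proof}

\begin{proposition}\label{prop:restrict}
If $k>n$, then $\hat s|_S\in\cT$ for every core $s\in\cT$ and every $S\subseteq[m]$ with $|S|\leq k$.
\end{proposition}

\begin{proof}
Let $I$ be the row set of $s$. We use induction on $|S\setminus I|$, the number of leaf rows of $\hat s$ in $S$. If it is at most one, then $\hat s|_S$ is a face of some $s+e_y\in\cT$.

Suppose that $|S\setminus I|\geq2$. Adding rows of $I$ to $S$ only strengthens the claim and does not change $S\setminus I$. So we may assume that $I\subseteq S$ or $|S|=k$. In both cases, the forest $G=\hat s|_S$ has two leaf rows $x,y$ in the same component:
\begin{itemize}
\item If $I\subseteq S$, then $G$ is connected, and any two rows of $S\setminus I$ will do.
\item If $|S|=k>n$, then some component of $G$ has $p$ rows and $q<p$ columns. It has $p+q-1\leq2p-2$ edges and no isolated row, so at least two of its rows are leaves.
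\end{itemize}
The rows in $S$ have the same degree in $G$ as in $\hat s$, so $x,y\notin I$. By induction, $G-e_x=\hat s|_{S\setminus\{x\}}$ and $G-e_y=\hat s|_{S\setminus\{y\}}$ belong to $\cT$. Lemma~\ref{lem:twoleaves}, applied to the restriction of $\cT$ to $P_S$, gives $G\in\cT$.
\end{proof}

\begin{theorem}[Ceballos, Padrol and Sarmiento]\label{thm:extend}
If $m\geq k>n\geq1$, then each triangulation $\cT$ of $\skel{k-1}$ has exactly one extension to $\product$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unique}, it remains to show that the trees $\hat s$, for the cores $s\in\cT$, form an extension.

\emph{They intersect properly.} Suppose that a cycle has each of its halves in one of these trees. A cycle has at most $n$ rows, so both halves belong to $\cT$ by Proposition~\ref{prop:restrict}. This contradicts Lemma~\ref{lem:standard}(b).

\emph{There are enough of them.} Let $c(I)$ be the number of cores in $\cT$ with row set $I$. For $1\leq|S|\leq k$, Lemmas~\ref{lem:unique} and~\ref{lem:standard}(c), applied to the restriction of $\cT$ to $P_S$, give
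\begin{equation}\label{eq:count}
\sum_{\emptyset\neq I\subseteq S}c(I)=\binom{|S|+n-2}{n-1}.
\end{equation}
By Vandermonde's identity, the numbers $\binom{n-2}{|I|-1}$ in place of $c(I)$ satisfy \eqref{eq:count} for every nonempty $S\subseteq[m]$. Induction on $|I|$ therefore gives $c(I)=\binom{n-2}{|I|-1}$ for $|I|\leq k$, and for $|I|>k$ both sides are zero. Hence \eqref{eq:count} holds for $S=[m]$ as well.

By Lemma~\ref{lem:standard}(c), the trees $\hat s$ triangulate $\product$. For $|S|\leq k$, the triangulation they induce on $P_S$ is contained in $\cT$ by Proposition~\ref{prop:restrict}, so it is the restriction of $\cT$ to $P_S$.
\end{proof}

\begin{remark}
The inequality $k>n$ was needed only for Proposition~\ref{prop:restrict}. So for $k=n$, a triangulation $\cT$ has an extension if and only if $\hat s|_S\in\cT$ for all cores $s\in\cT$ and all $S$ with $|S|\leq n$.
\end{remark}

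\section{Non-extendable partial triangulations}\label{sec:nonextend}

We now make the condition of the last remark fail. We use the usual description of a regular triangulation, whose short proof we include.

\begin{lemma}\label{lem:regular}
Assign heights to the vertices of $P_S$ so that, in every cycle, one half has a larger total height than the other. Then the subgraphs that contain none of these heavier halves form a triangulation of $P_S$.
\end{lemma}

\begin{proof}
Lift the vertices to their heights. The two halves of a cycle have the same barycenter, so no lower face of the lifted polytope contains a heavier half. In particular, the lower faces are forests, and they project to a triangulation $\cU$. Conversely, a subgraph $G$ that contains no heavier half is a forest, and it intersects every simplex of $\cU$ properly by Lemma~\ref{lem:standard}(b). So $G$ is a face of any simplex of $\cU$ that contains its barycenter.
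\end{proof}

\begin{theorem}[Ceballos, Padrol and Sarmiento]\label{thm:nonextend}
If $m>n\geq2$, then some triangulation of $\skel{n-1}$ has no extension.
\end{theorem}

\begin{proof}
Let $s$ be the path $\ol1,1,\ol2,2,\dots,n-1,\ol n$, which is a core. Put $x=n$ and $y=n+1$, and let $\Theta$ be obtained from $s$ by joining each of the rows $x$ and $y$ to both $\ol1$ and $\ol n$. Thus $\Theta$ consists of three paths from $\ol1$ to $\ol n$, and it has three cycles. Give the edges outside $\Theta$ the distinct heights $2,4,8,\dots$, and call one half of every cycle \emph{forbidden}:
\begin{itemize}
\item in the cycle of $\Theta$ formed by $s$ and $x$, the half containing $(x,\ol n)$;
\item in the cycle of $\Theta$ formed by $s$ and $y$, the half containing $(y,\ol1)$;
\item in the cycle of $\Theta$ through $x$ and $y$, the half $\{(x,\ol1),(y,\ol n)\}$;
\item in any other cycle, the half containing its highest edge outside $\Theta$.
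\end{itemize}
Let $\cT$ consist of the subgraphs that have at most $n$ rows and contain no forbidden half.

Fix $S$ with $|S|=n$. Any two cycles of $\Theta$ together use $n+1$ rows, so at most one of them lies in $P_S$. If one does, give height $1$ to one edge of its forbidden half. Give height $0$ to all other edges of $\Theta$. Since $2^p>1+2+\dots+2^{p-1}$, the heavier half of each cycle in $P_S$ is the forbidden one. By Lemma~\ref{lem:regular}, $\cT$ restricts to a triangulation of $P_S$. As the definition of $\cT$ does not depend on $S$, it is a triangulation of $\skel{n-1}$.

Neither $s+(x,\ol1)$ nor $s+(y,\ol n)$ contains a forbidden half, so both belong to $\cT$. Hence $\hat s$ contains $\{(x,\ol1),(y,\ol n)\}$. By Lemma~\ref{lem:unique}, this pair would be a simplex of any extension. But it lies in $\skel{n-1}$ and is forbidden, so it is not in $\cT$. Therefore no extension exists.
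\end{proof}

For $m=3$ and $n=2$, this is the classical cyclic choice of diagonals on the three square faces of a triangular prism.

\end{document}
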